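\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{Setting}[equation]{Setting}
\newtheorem{Notation}[equation]{Notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HS}{H_{S^1}}
\newcommand{\bPsi}{\overline{\Psi}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pt}{pt}

\begin{document}

\title[Cohomological rigidity via the orbit space]{Equivariant cohomological rigidity of semi-free Hamiltonian circle actions via the orbit space}
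\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kessler and Wardenski proved that, under suitable assumptions, a semi-free Hamiltonian $S^1$-manifold of dimension six is determined by its fixed point set together with its equivariant cohomology. Their theorem has a topological and a symplectic version. We give a short proof of both by working in the five-dimensional orbit space. The topological version follows from Barden's classification and the $h$-cobordism theorem, with no extension over critical levels. For the symplectic version we construct a family of maps between the reduced spaces and apply Moser's method. The assumptions on the minima and on the complements of the fixed spheres, as well as half of the rigidity assumption, turn out to be unnecessary.
\end{abstract}

\maketitle

\setcounter{secnumdepth}{1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

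Let the circle act effectively on a compact, connected symplectic manifold $(M,\omega)$, with generating vector field $\xi$ and fixed point set $F$. The action is \textbf{Hamiltonian} if $\omega(\xi,\cdot)=-d\mu$ for a function $\mu$, the \textbf{momentum map}. It is \textbf{semi-free} if it is free outside $F$. By an \textbf{isomorphism} we mean an equivariant symplectomorphism that carries one momentum map to the other.

Data at the fixed points classify symplectic toric manifolds \cite{De88} and Hamiltonian circle actions in dimension four \cite{Ka99}. In both cases the equivariant cohomology determines the equivariant diffeomorphism type \cite{Ma08, HKT25}. In dimension six, Gonz\'alez \cite{Go11} proposed to recover a semi-free action from its fixed point data, given a rigidity assumption on the reduced spaces, and Cho \cite{Ch19} used this to classify the monotone examples. Kessler and Wardenski found counterexamples and a corrected statement in \cite{KW25a}. They then showed in \cite[Theorem 1.5]{KW25b} that equivariant cohomology supplies the missing information.

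The purpose of this paper is to give a simpler proof of that theorem. For the topological version we need only the following.

\begin{Setting}\label{set:top}
$M$ is a compact, connected, semi-free Hamiltonian $S^1$-manifold of dimension six, and all components of $F$ are simply-connected. The function $\mu$ is a \textbf{pseudo momentum map}: an invariant Morse--Bott function with critical set $F$ which, near each component of $F$, differs from a momentum map by a constant.
\end{Setting}

When $\mu$ is a momentum map, we write $(M_t,\omega_t)$ for the reduced space $\mu^{-1}(t)/S^1$. It is a symplectic four-manifold for every non-extremal value $t$, regular or critical; see Section~\ref{sec:pre}.

\begin{Setting}\label{set:symp}
$(M,\mu)$ is as in Setting~\ref{set:top}, $\mu$ is a momentum map, and the following hold.
\begin{itemize}
\item The fixed spheres at a non-extremal level $\lambda$ are \textbf{exceptional} in $M_\lambda$, that is, they are embedded symplectic spheres of square $-1$.
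\item The four-dimensional reduced spaces are \textbf{symplectic rational surfaces}, that is, symplectic blowups of $\CP^2$ or symplectic $S^2\times S^2$'s.
\item The group $\Symp(M_t,\omega_t)\cap\Diff_0(M_t)$ is path-connected for every regular value $t$.
\end{itemize}
\end{Setting}

Cohomology has integer coefficients unless stated otherwise. Rational coefficients would lead to the same theorem; see Remark~\ref{rem:Q}.

\begin{definition}\label{def:muiso}
Let $(M^1,\mu_1)$ and $(M^2,\mu_2)$ be as in Setting~\ref{set:top}, with fixed point sets $F_1$ and $F_2$, oriented by the symplectic forms. Their equivariant cohomologies are \textbf{$\mu$-isomorphic} via $(\eta,\phi)$ if
\begin{itemize}
\item $\phi\colon F_1\to F_2$ is an orientation-preserving homeomorphism with $\mu_2\circ\phi=\mu_1$, and
\item $\eta\colon \HS^*(M^2)\to\HS^*(M^1)$ is an algebra isomorphism with $\eta(a)|_{F_1}=\phi^*(a|_{F_2})$ for all $a$.
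\end{itemize}
\end{definition}

This is \cite[Definition 1.4]{KW25b}: the map $\phi$ is the union of the maps called $\eta_\lambda$ there, and $\phi^*$ is the map called $\eta'$.

\begin{theorem}\label{thm:main}
Let $(M^1,\mu_1)$ and $(M^2,\mu_2)$ be as in Setting~\ref{set:top}, with equivariant cohomologies that are $\mu$-isomorphic via $(\eta,\phi)$.
\begin{enumerate}
\item There is an equivariant homeomorphism $f\colon M^1\to M^2$ with $f|_{F_1}=\phi$ and $f^*=\eta$. If $\phi$ is a diffeomorphism, then $f$ can be chosen to be a diffeomorphism.
\item If $\mu_1$ and $\mu_2$ are momentum maps, $\phi$ is a symplectomorphism, and $M^1$ is as in Setting~\ref{set:symp}, then $f$ can be chosen to be an isomorphism.
\end{enumerate}
\end{theorem}

We call (2) the \textbf{symplectic case}. Theorem~\ref{thm:main} contains both versions of \cite[Theorem 1.5]{KW25b}, which has further hypotheses. There, neighbourhoods of the minima are assumed to be isomorphic. In the topological version, the complement of each non-extremal fixed sphere in its reduced space is assumed to have cyclic fundamental group. In the symplectic version, both manifolds are assumed to be as in Setting~\ref{set:symp}, and the rigidity assumption also asks that symplectic deformations can be turned into isotopies.

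The proof starts near the fixed points.

\begin{proposition}\label{prop:local}
In the situation of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item The restriction $\HS^*(M^i)\to\HS^*(F_i)$ is injective and $\HS^2(M^i,F_i)=0$, over $\Z$ and over $\R$.
\item The map $\phi$ extends to an orientation-preserving equivariant homeomorphism $\Psi\colon D_1\to D_2$ between closed invariant tubular neighbourhoods of $F_1$ and $F_2$. We can take $\Psi$ to be a diffeomorphism if $\phi$ is one, and an isomorphism in the symplectic case.
\end{enumerate}
\end{proposition}

\begin{Notation}\label{not:orbit}
Fix such a $\Psi$, and let $\bPsi$ be the map it induces on orbit spaces. Let $Q^i=(M^i\smallsetminus F_i)/S^1$, a smooth five-manifold. We write $Q^i_t$ for its part at level $t$, and $Q^i_I$ for its part over an interval $I$. A property holds \emph{near $F_i$} if it holds on the image in $Q^i$ of some neighbourhood of $F_i$.

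In the symplectic case, a diffeomorphism $u\colon Q^1_t\to Q^2_t$ is \textbf{nearly symplectic} if all convex combinations of $\omega^1_t$ and $u^*\omega^2_t$ are non-degenerate. A level-preserving diffeomorphism $g\colon Q^1_I\to Q^2_I$ is \textbf{admissible} over $I$ if it agrees with $\bPsi$ near $F_1$ and its restriction $g_t$ to each level is nearly symplectic.
\end{Notation}

All the remaining work is in the next statement.

\begin{theorem}\label{thm:extend}
In the situation of Theorem~\ref{thm:main}, there is a homeomorphism $g\colon Q^1\to Q^2$ that agrees with $\bPsi$ near $F_1$. We can take $g$ to be a diffeomorphism if $\Psi$ is one, and admissible in the symplectic case.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:local} and Theorem~\ref{thm:extend}]
Let $U$ be an open invariant tubular neighbourhood of $F_1$, so small that $g=\bPsi$ near its closure, and put $X=(M^1\smallsetminus U)/S^1$. By excision, $H^2(X,\partial X)=\HS^2(M^1,F_1)=0$.

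The equivariant lifts of $g|_X$ are the sections of a principal circle bundle over $X$, and $\Psi$ provides a section near $\partial X$. The only obstruction to extending it lies in $H^2(X,\partial X)$. So $g$ lifts to an equivariant homeomorphism $f\colon M^1\to M^2$ that equals $\Psi$ near $F_1$. It can be chosen to be a diffeomorphism if $g$ and $\Psi$ are. For every $a$, the classes $f^*a$ and $\eta(a)$ agree on $F_1$, so $f^*=\eta$ by injectivity.

In the symplectic case, consider the invariant forms $\Omega_r=(1-r)\omega^1+rf^*\omega^2$ for $r\in[0,1]$. Near $F_1$ they equal $\omega^1$. Elsewhere they are non-degenerate, since $\Omega_r(\xi,\cdot)=-d\mu_1\neq0$ and the forms they induce on the reduced spaces are non-degenerate. The difference $f^*\omega^2-\omega^1$ descends to a closed form on $X$ that vanishes near $\partial X$. As $H^2(X,\partial X;\R)=0$, it has a primitive that vanishes near $\partial X$. Moser's method now corrects $f$ to an equivariant symplectomorphism, without changing it near $F_1$. This map intertwines the momentum maps because it does so on $F_1$.
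\end{proof}

The proof in \cite{KW25b} extends a map over one critical level at a time. It perturbs the momentum map, identifies certain canonical classes with Poincar\'e duals of spheres, and then appeals to Sunukjian's isotopy theorem \cite{Su15} or, in the symplectic version, to \cite[Theorem 1.9]{KW25a}, whose proof occupies most of that paper. We use none of these results.

For the topological version we treat the orbit space as a whole. Once a neighbourhood of the fixed points is removed, it is a five-manifold $X$ determined by its boundary and the kernel of $H_2(\partial X)\to H_2(X)$, and equivariant cohomology records exactly this kernel. In the symplectic case we do cross the levels. There the homological information comes at once from Kirwan surjectivity, and a single argument handles regular levels and all types of non-extremal critical levels.

Several of the ideas are borrowed. Lemma~\ref{lem:morse} is standard equivariant Morse theory \cite{AB84, Ki84, TW03}, and divisibility by Euler classes is already used in \cite{KW25b} to compare positive normal bundles. Gluing two five-manifolds and filling in the result by an $h$-cobordism is a classical device; compare \cite{Kr01}. For the study of semi-free actions through their orbit spaces, see \cite{HKS} and its references. Postponing Moser's method to the end follows Karshon and Tolman \cite{KT01}, and a related notion of almost symplectic map appears in \cite{KW25a}. The plan of building a map near a critical level and attaching it by means of rigidity is that of \cite{Go11, KW25a}.

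Section~\ref{sec:pre} proves Proposition~\ref{prop:local} and collects the facts we need about reduced spaces. The topological and smooth parts of Theorem~\ref{thm:extend} are proved in Section~\ref{sec:top}, and the symplectic part in Section~\ref{sec:symp}. These two sections are independent of each other.

\section{Preliminaries}\label{sec:pre}

\subsection*{Equivariant Morse theory}
Let $(M,\mu)$ be as in Setting~\ref{set:top}. We write $M^{\le t}$ for $\mu^{-1}((-\infty,t])$, and similarly $F^{\le t}$, $F^{<t}$, and so on. Let $x$ generate $\HS^2(\pt)$.

A component $C$ of $F$ is a point, a sphere, or a simply-connected four-manifold, so $\HS^*(C)=H^*(C)[x]$ is free abelian and concentrated in even degrees. The normal bundle of $C$ splits as $N^-\oplus N^+$, where the circle acts on $N^\pm$ with weight $\pm1$. These are the negative and positive bundles of $\mu$. If $N^\pm$ has complex rank $k$, its equivariant Euler class is
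\begin{equation}\label{eq:euler}
e(N^\pm)=(\pm x)^k+c_1(N^\pm)(\pm x)^{k-1}+\cdots,
\end{equation}
which is not a zero divisor.

\begin{lemma}\label{lem:morse}
Let $s<t$ be regular values, possibly outside $\mu(M)$. With coefficients in $\Z$ or in a field, the following hold.
\begin{enumerate}
\item $\HS^*(M^{\le t},M^{\le s})$ vanishes in odd degrees.
\item $\HS^*(M^{\le t})\to\HS^*(F^{\le t})$ is injective, and $\HS^2(M^{\le t},F^{\le t})=0$.
\item $\HS^2(M)\to\HS^2(\mu^{-1}(t))=H^2(M_t)$ is onto.
\item If $C$ lies at level $\lambda$, then the restrictions to $C$ of the classes in $\HS^*(M)$ that vanish on $F^{<\lambda}$ form the ideal generated by $e(N^-)$.
\end{enumerate}
The same statements hold for $-\mu$, with $N^+$ in place of $N^-$.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is the only critical value in $(s,t)$. The Thom isomorphism identifies $\HS^*(M^{\le t},M^{\le s})$ with the sum, over the components $C$ at level $\lambda$, of the groups $\HS^*(C)$ with an even shift in degree. Restriction to $C$ becomes multiplication by $e(N^-)$, which is injective. Induction on the number of critical values gives (1) and the injectivity in (2). The rest of (2) follows since $\HS^1(F^{\le t})=0$.

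In (4), a class that vanishes on $F^{<\lambda}$ vanishes on $M^{\le s}$ by (2), so its restriction to $M^{\le t}$ comes from $\HS^*(M^{\le t},M^{\le s})$. Conversely, every class on $M^{\le t}$ extends to $M$, by (1). This proves (4).

These arguments apply equally to $-\mu$. Hence
\[
\HS^3(M,\mu^{-1}(t))\cong\HS^3(M,M^{\le t})\oplus\HS^3(M,M^{\ge t})=0,
\]
which gives (3).
\end{proof}

\begin{remark}\label{rem:Q}
Since (1) and (2) hold modulo every prime, the cokernel of $\HS^*(M;\Z)\to\HS^*(F;\Z)$ is torsion-free. So the integral image consists of the integral classes in the rational image. As $\phi^*$ preserves integral classes, a $\mu$-isomorphism over $\Q$ restricts to one over $\Z$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Part (1) is Lemma~\ref{lem:morse}(2).

For (2), let $C_1$ be a component of $F_1$ and let $C_2=\phi(C_1)$, with normal bundles $N_i^-\oplus N_i^+$. By Lemma~\ref{lem:morse}(4) and Definition~\ref{def:muiso}, the classes $\phi^*e(N_2^\pm)$ and $e(N_1^\pm)$ generate the same ideal of $\HS^*(C_1)$. They are homogeneous and are not zero divisors, so they agree up to sign. By \eqref{eq:euler} they are equal, and so $\phi^*N_2^\pm$ and $N_1^\pm$ have the same rank and first Chern class. These invariants classify complex vector bundles over a point or a sphere, and line bundles over a four-manifold.

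Thus $\phi$ is covered by an equivariant unitary isomorphism of normal bundles, which can be taken smooth if $\phi$ is a diffeomorphism. Its restriction to the disc bundles gives $\Psi$. In the symplectic case, apply the equivariant symplectic neighbourhood theorem to this bundle isomorphism. The resulting map intertwines $\mu_1$ and $\mu_2$ because $\phi$ does.
\end{proof}

\subsection*{Reduced spaces and the Morse flow}
Let $\mu$ be a momentum map, $\lambda$ a non-extremal value, and $K=F\cap\mu^{-1}(\lambda)$, which may be empty. Along $K$ both $N^-$ and $N^+$ are non-zero, so $K$ consists of points and spheres. The local normal form identifies a neighbourhood of $K$ with a neighbourhood of the zero section in $N^-\oplus N^+$, on which
\[
\mu(z,w)=\lambda+\tfrac12\left(|w|^2-|z|^2\right).
\]
It also provides a smooth structure on $M_\lambda$ near $K$, in which the reduced form extends to a symplectic form; see \cite[Section 3.2]{Mc09} and \cite[Section 3.3.1]{Go11}.

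Choose an invariant vector field on $M$ along which $\mu$ strictly increases outside $F$, and which equals the fibrewise field $(-z,w)$ near $K$. Let $I$ be a small open interval around $\lambda$. For $t\in I$, let $K_t\subset M_t$ be the set where $|z||w|=0$; thus $K_\lambda=K$. The flow lines identify all the manifolds $M_t\smallsetminus K_t$, $t\in I$, with a single manifold $Y$. The function $|z||w|$ is constant along flow lines, so these identifications match the punctured neighbourhoods of the sets $K_t$.

For $t<\lambda$, the set $K_t$ is the reduced space of $N^-$. An isolated fixed point contributes a point or an exceptional sphere, according to whether $N^-$ has rank one or two. A fixed sphere contributes a symplectic sphere with normal bundle $N^-\otimes N^+$, which is also the normal bundle of the fixed sphere in $M_\lambda$.

Suppose now that the fixed spheres in $K$ are exceptional. Then, for every $t\le\lambda$ in $I$, the set $K_t$ is a disjoint union of points and exceptional spheres, so its tubular neighbourhood is bounded by three-spheres. By the Mayer--Vietoris sequence, restriction is an isomorphism
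\begin{equation}\label{eq:mv}
H^2(M_t)\cong H^2(Y)\oplus H^2(K_t).
\end{equation}

\subsection*{Symplectic four-manifolds}
We use three known facts. The first two concern rational surfaces.

\begin{theorem}\label{thm:rational}
Let $(B,\sigma)$ be a symplectic rational surface.
\begin{enumerate}
\item If $\sigma'$ is a symplectic form on $B$ with the same cohomology class and first Chern class as $\sigma$, then $\chi^*\sigma'=\sigma$ for a diffeomorphism $\chi$ that acts trivially on homology.
\item A symplectomorphism of $(B,\sigma)$ that acts trivially on homology lies in $\Diff_0(B)$.
\end{enumerate}
\end{theorem}

For $S^2\times S^2$, see \cite{LM96} and \cite{AM00}, respectively. For blowups of $\CP^2$, part (2) is \cite[Theorem A.1]{LLW22}, and was first proved by Shevchishin \cite{Sh09}. Part (1) is McDuff's uniqueness theorem \cite{Mc98}, stated in \cite[Section 1]{KK17} for two blowup forms with the same exceptional divisor classes. The form $\sigma'$ is of this kind: by Li and Liu \cite{LL01}, the exceptional classes depend only on the smooth structure and $c_1$, and blowing down the divisor classes gives $\CP^2$. See \cite[Section 3]{Sa13} for a survey.

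The third fact is the isotopy uniqueness of exceptional spheres, in the following form.

\begin{lemma}\label{lem:isotopy}
Let $u\colon B_1\to B_2$ be a symplectomorphism of closed, connected four-manifolds. Let $K\subset B_1$ be a finite disjoint union of points and exceptional spheres, and $\psi$ a symplectic embedding of a neighbourhood of $K$ into $B_2$. If $u_*[S]=\psi_*[S]$ for each sphere $S\subset K$, then $u$ is isotopic through symplectomorphisms to a map that equals $\psi$ near $K$.
\end{lemma}

\begin{proof}
Choose tame almost complex structures $J_0$ and $J_1$ on $B_2$ for which the spheres $u(S)$, respectively $\psi(S)$, are holomorphic. Along a generic path from $J_0$ to $J_1$, each class $u_*[S]$ has a unique holomorphic representative, an embedded sphere that varies smoothly; see \cite[Lemma 3.1]{Mc90} and \cite[Chapter 5]{We18}. Representatives of different classes are disjoint, by positivity of intersections. Since $\Symp(S^2)$ is connected and the points can be moved in the complement of the spheres, we obtain a path of symplectic embeddings of $K$ from $u|_K$ to $\psi|_K$.

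Cover it by a path of isomorphisms of symplectic normal bundles. This path can be chosen to run from $du$ to $d\psi$, because $\Sp(4,\R)$ and $C^\infty(S^2,\Sp(2,\R))$ are connected. The symplectic neighbourhood theorem with a parameter extends it to a path of symplectic embeddings of a tubular neighbourhood of $K$, from $u$ to $\psi$. As $H^1(K;\R)=0$, this path is generated by a Hamiltonian. Cutting off the Hamiltonian gives the required isotopy.
\end{proof}

\section{The orbit space as a five-manifold}\label{sec:top}

In this section we prove Theorem~\ref{thm:extend} in the topological and smooth categories. We use the following classical results.
\begin{itemize}
\item A closed, simply-connected smooth five-manifold with torsion-free $H_2$ is $S^5$ or a connected sum of linear $S^3$-bundles over $S^2$ \cite{Ba65}.
\item A closed topological five-manifold $Z$ with $H^4(Z;\Z/2)=0$ is smoothable \cite{KS77}.
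\item For a compact, simply-connected, six-dimensional $h$-cobordism, smooth or topological, a product structure on the side boundary extends to the whole cobordism \cite{Sm62, KS77}.
\item Two orientation-preserving collared embeddings of $D^4$ into a connected oriented four-manifold are ambiently isotopic. In the topological category this disc theorem follows from Quinn's annulus theorem \cite{Qu82}; see \cite{FNOP}.
\end{itemize}

\begin{proposition}\label{prop:five}
For $i=1,2$, let $X_i$ be a compact, oriented, simply-connected smooth five-manifold whose boundary is non-empty and has simply-connected components. Assume that $H_2(\partial X_i)\to H_2(X_i)$ is onto, and let $L_i$ be its kernel. Then every orientation-preserving homeomorphism (diffeomorphism) $\psi\colon\partial X_1\to\partial X_2$ with $\psi_*L_1=L_2$ extends to a homeomorphism (diffeomorphism) $X_1\to X_2$.
\end{proposition}

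\begin{proof}
We first reduce to connected boundaries. Choose orientation-preserving smooth tubes $T_i\colon D^4\times[0,1]\to X_i$, where $T_1$ joins two different boundary components and $T_2$ joins their images under $\psi$. Thanks to collars, we are free to change $\psi$ by an isotopy. So by the disc theorem we may assume that $\psi\circ T_1=T_2$ on $D^4\times\{0,1\}$. Extend $\psi$ over the tubes by $T_2\circ T_1^{-1}$, and remove them. This replaces two boundary components by their connected sum, and changes neither $\pi_1(X_i)$ nor the map $H_2(\partial X_i)\to H_2(X_i)$. Repeating this step, we may assume that $\partial X_i$ is connected.

Now $H_k(X_i,\partial X_i)=0$ for $k\le2$. By duality, $H^k(X_i)=0$ for $k\ge3$. So $H_2(X_i)$ is free and $H_k(X_i)=0$ for $k\ge3$. Consider the closed, simply-connected five-manifold
\[
Z=X_1\cup(\partial X_1\times[0,1])\cup_\psi X_2 .
\]
The two maps $H_2(\partial X_1)\to H_2(X_i)$ are onto and have the same kernel. By the Mayer--Vietoris sequence, both maps $H_2(X_i)\to H_2(Z)$ are isomorphisms.

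Since $H^4(Z;\Z/2)\cong H_1(Z;\Z/2)=0$, the manifold $Z$ is smoothable; if $\psi$ is a diffeomorphism, we use its natural smooth structure. By Barden's theorem $Z=\partial V$, where $V$ is $D^6$ or a boundary connected sum of $D^4$-bundles over $S^2$. In particular, $V$ is homotopy equivalent to a wedge of two-spheres, and $H_2(Z)\to H_2(V)$ is an isomorphism. The inclusions $X_i\to V$ are therefore homology isomorphisms between simply-connected spaces, and hence homotopy equivalences.

So $V$ is an $h$-cobordism from $X_1$ to $X_2$ with side boundary $\partial X_1\times[0,1]$. It follows that there is a homeomorphism (diffeomorphism) $X_1\times[0,1]\to V$ that is the identity on $X_1\times\{0\}$ and on $\partial X_1\times[0,1]$. Its restriction to $X_1\times\{1\}$ is the desired extension.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $(M,\mu)$ be as in Setting~\ref{set:top}, let $D$ be a closed invariant tubular neighbourhood of $F$, and put $X=(M\smallsetminus\operatorname{int}D)/S^1$. Then $X$ and the components of $\partial X$ are simply-connected. The map $H_2(\partial X)\to H_2(X)$ is onto, and its kernel is Poincar\'e dual to the image of $\HS^2(M)\to\HS^2(\partial D)=H^2(\partial X)$.
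\end{lemma}

\begin{proof}
Each component of $\partial X$ is a bundle over a component of $F$, with fibre a point, $\CP^1$ or $\CP^2$. So it is simply-connected. The manifold $M$ is simply-connected, because the minimum of $\mu$ is, and all Morse--Bott indices are even. Hence $\pi_1(M\smallsetminus\operatorname{int}D)$ is normally generated by the meridians of the four-dimensional fixed components. These meridians are orbits, so $\pi_1(X)=1$.

Consider the commutative diagram
\[
\begin{array}{ccccccc}
\HS^2(M)&\longrightarrow&\HS^2(D)&\longrightarrow&\HS^3(M,D)&\longrightarrow&\HS^3(M)=0\\[2pt]
&&\big\downarrow&&\big\downarrow&&\\[2pt]
&&H^2(\partial X)&\overset{\delta}{\longrightarrow}&H^3(X,\partial X)&&
\end{array}
\]
whose top row is exact. The right vertical map is an isomorphism, by excision. The left one is onto, since $\HS^3(D,\partial D)=0$ by the Thom isomorphism. Therefore $\delta$ is onto, and its kernel is the image of $\HS^2(M)$. Poincar\'e--Lefschetz duality identifies $\delta$, up to sign, with $H_2(\partial X)\to H_2(X)$.
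\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend} in the topological and smooth categories]
Let $X_i=(M^i\smallsetminus\operatorname{int}D_i)/S^1$, oriented by the symplectic form and the action. Then $\bPsi$ restricts to an orientation-preserving map $\psi\colon\partial X_1\to\partial X_2$. Since $D_1$ equivariantly deformation retracts to $F_1$, we have
\begin{equation}\label{eq:Psi}
\Psi^*(a|_{D_2})=\eta(a)|_{D_1}\qquad\text{for all } a\in\HS^*(M^2).
\end{equation}
So $\psi^*$ maps the image of $\HS^2(M^2)$ onto the image of $\HS^2(M^1)$. By Lemma~\ref{lem:orbit} and Proposition~\ref{prop:five}, $\psi$ extends to a homeomorphism $X_1\to X_2$, and together with $\bPsi$ this gives $g$. If $\Psi$ is a diffeomorphism, then so is the extension, and by uniqueness of collars it can be made to fit smoothly with $\bPsi$.
\end{proof}

\section{Extending an admissible map over a level}\label{sec:symp}

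In this section we prove Theorem~\ref{thm:extend} in the symplectic case. Let $[\lmin,\lmax]$ be the common image of $\mu_1$ and $\mu_2$. Let $\kappa\colon\HS^2(M^i)\to H^2(Q^i)$ be the restriction to the free part.

\begin{definition}
A continuous map $u$ from a subset $A\subset Q^1$ to $Q^2$ is \textbf{compatible} if $u^*\kappa(a)=\kappa(\eta(a))|_A$ for all $a\in\HS^2(M^2)$.
\end{definition}

Compatibility is preserved by restriction and by homotopy. The next lemma contains all the information we need from equivariant cohomology.

\begin{lemma}\label{lem:compatible}
Let $s$ be a regular value.
\begin{enumerate}
\item The map $\bPsi$ is compatible. If $g$ is admissible over $[\lmin,t)$ and $s<t$, then $g_s$ is compatible.
\item Any two compatible maps $A\to M^2_s$ induce the same map on $H^2$.
\item For any $t$ and any open $A\subset Q^1_t$, a compatible map $A\to Q^2_t$ pulls $[\omega^2_t]$ back to $[\omega^1_t]|_A$.
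\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is \eqref{eq:Psi}, which holds because $\Psi$ extends $\phi$. It follows that the class $g^*\kappa(a)-\kappa(\eta(a))$, defined on $Q^1_{[\lmin,s]}$, vanishes near $F_1$. By excision it comes from $\HS^2((M^1)^{\le s},F_1^{\le s})$, which is zero by Lemma~\ref{lem:morse}(2).

(2) By Lemma~\ref{lem:morse}(3), every class in $H^2(M^2_s)$ is the restriction of some $\kappa(a)$.

(3) Let $a_i\in\HS^2(M^i;\R)$ be the equivariant extension of $[\omega^i]$ defined by the momentum map $\mu_i-t$. Its restriction to $Q^i_t$ is $[\omega^i_t]$. Its restriction to $F_i$ depends only on $\omega^i|_{F_i}$ and $\mu_i|_{F_i}$, and these are matched by $\phi$. So $\eta(a_2)=a_1$ by injectivity, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $s$ be a regular value. Every compatible, nearly symplectic map $M^1_s\to M^2_s$ is isotopic through such maps to a symplectomorphism. Any two such maps are isotopic through such maps.
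\end{lemma}

\begin{proof}
Let $u$ be such a map. By Lemma~\ref{lem:compatible}(3), the symplectic forms $\sigma_r=(1-r)\omega^1_s+ru^*\omega^2_s$ are cohomologous. Moser's method gives an isotopy $\chi_r$, starting at the identity, with $\chi_r^*\sigma_r=\sigma_0$. The map $u\circ\chi_r$ is nearly symplectic, because the segment from $\sigma_0$ to $\chi_r^*\sigma_1$ is the pullback by $\chi_r$ of the segment from $\sigma_r$ to $\sigma_1$. For $r=1$ it is symplectic.

If $u$ and $u'$ are compatible symplectomorphisms, then $u^{-1}\circ u'$ acts trivially on homology, by Lemma~\ref{lem:compatible}(2). It lies in $\Diff_0(M^1_s)$ by Theorem~\ref{thm:rational}(2). So it is symplectically isotopic to the identity, by the last item of Setting~\ref{set:symp}.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $g$ be admissible over $[\lmin,t)$, and let $h$ be admissible over an interval $I$. Suppose that $s<t$ is a regular value in the interior of $I$ and that $h_s$ is compatible. Then there is an admissible map over $[\lmin,s]\cup I$.
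\end{lemma}

\begin{proof}
Use the gradient flows to identify the reduced spaces at levels near $s$ with $M^1_s$ and $M^2_s$. By Lemmas~\ref{lem:compatible}(1) and~\ref{lem:connected}, there is a smooth path $u_r$, $r\in[0,1]$, of nearly symplectic maps from $g_s$ to $h_s$. We take it to be constant near its ends. For small $\delta>0$, let $\theta$ be a smooth non-decreasing function with $\theta(\tau)=s$ for $|\tau-s|\le\delta$ and $\theta(\tau)=\tau$ for $|\tau-s|\ge2\delta$. At level $\tau$, use the map
\[
\begin{cases}
g_{\theta(\tau)} & \text{if } \tau\le s-\delta,\\
u_{(\tau-s+\delta)/(2\delta)} & \text{if } |\tau-s|\le\delta,\\
h_{\theta(\tau)} & \text{if } \tau\ge s+\delta.
\end{cases}
\]
Being nearly symplectic is an open condition on the pair consisting of the level and the map, and it involves no derivatives with respect to the level. As the path $u_r$ is compact, all these maps are nearly symplectic once $\delta$ is small.
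\end{proof}

\begin{proposition}\label{prop:cross}
Let $\lambda\in(\lmin,\lmax]$, and suppose that for every $t<\lambda$ there is an admissible map over $[\lmin,t)$. Then there is an admissible map $h$ over a neighbourhood $I$ of $\lambda$ in $[\lmin,\lmax]$ such that $h_t$ is compatible for all $t<\lambda$ in $I$.
\end{proposition}

\begin{proof}
\emph{Case I: $\lambda$ is non-extremal.} Let $I$, $K^i_t$ and $Y^i$ be as in Section~\ref{sec:pre}. Near the fixed points of $M^2$ at level $\lambda$, we use the normal form and the vector field transported from $M^1$ by $\Psi$. Then, for $I$ small and all $t\in I$, the map $\bPsi$ is a symplectomorphism from a neighbourhood of $K^1_t$ in $M^1_t$ to a neighbourhood of $K^2_t$ in $M^2_t$. In particular, \eqref{eq:mv} holds for both manifolds.

We will use the following construction twice. Let $v\colon M^1_t\to M^2_t$ be a diffeomorphism that agrees with $\bPsi$ near $K^1_t$, for one $t\in I$. It restricts to a diffeomorphism $Y^1\to Y^2$. Use this diffeomorphism at every level $\tau\in I$, and use $\bPsi$ on $K^1_\tau$. Since $\Psi$ matches the flow lines, the result is a level-preserving diffeomorphism $\hat v\colon Q^1_I\to Q^2_I$ that agrees with $\bPsi$ near $\bigcup_\tau K^1_\tau$. Thus $\hat v_\lambda$ extends to a diffeomorphism $M^1_\lambda\to M^2_\lambda$. The embeddings $Y^i\to Q^i$ at different levels are homotopic, so if $v$ is compatible on $Y^1$, then so is every $\hat v_\tau$.

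\smallskip
\emph{Step 1: a diffeomorphism at level $\lambda$.} Pick $s<\lambda$ in $I$. By the hypothesis and Lemmas~\ref{lem:compatible}(1) and~\ref{lem:connected}, there is a compatible symplectomorphism $u\colon M^1_s\to M^2_s$. For each sphere $S\subset K^1_s$, both $u|_S$ and $\bPsi|_S$ are compatible. Since $H_2(M^2_s)\cong H_2(M^1_s)$ is torsion-free, Lemma~\ref{lem:compatible}(2) gives $u_*[S]=\bPsi_*[S]$. By Lemma~\ref{lem:isotopy} we may assume that $u=\bPsi$ near $K^1_s$. We obtain a diffeomorphism $\hat u_\lambda\colon M^1_\lambda\to M^2_\lambda$ that is compatible on $Y^1$.

\smallskip
\emph{Step 2: a symplectomorphism at level $\lambda$.} The map $\hat u_\lambda$ preserves the symplectic class and the first Chern class. By \eqref{eq:mv}, it suffices to check this on $K^1_\lambda$ and on $Y^1$. Near $K^1_\lambda$ the map is symplectic. On $Y^1$ it preserves the symplectic class by Lemma~\ref{lem:compatible}(3). It preserves $c_1$ there because the forms $\omega^i_t$, $s\le t\le\lambda$, are a smooth family of symplectic forms on $Y^i$, and $u$ is symplectic for $t=s$.

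Theorem~\ref{thm:rational}(1) now gives a symplectomorphism $v\colon M^1_\lambda\to M^2_\lambda$ that acts on homology and cohomology as $\hat u_\lambda$ does. By Lemma~\ref{lem:isotopy} we may assume that $v=\bPsi$ near $K^1_\lambda$. By \eqref{eq:mv}, every class in $H^2(Y^2)$ extends to $M^2_\lambda$. So $v$ and $\hat u_\lambda$ induce the same map $H^2(Y^2)\to H^2(Y^1)$, and $v$ is compatible on $Y^1$.

\smallskip
\emph{Step 3: the map $h$.} Put $h=\hat v$. For $t<\lambda$, the map $h_t$ is compatible on $Y^1$, and it is compatible on $K^1_t$, where it equals $\bPsi$. So it is compatible, by \eqref{eq:mv}. Finally, $h$ is symplectic on level $\lambda$ and equals $\bPsi$ near $K^1_\lambda$. The non-degeneracy condition of Notation~\ref{not:orbit} therefore holds at all points of $Q^1$ in some neighbourhood of $M^1_\lambda$ in $M^1/S^1$. This neighbourhood contains all levels close to $\lambda$, so $h$ is admissible after shrinking $I$.

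\smallskip
\emph{Case II: $\lambda$ is maximal.} Take $h=\bPsi$, which is compatible by Lemma~\ref{lem:compatible}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend} in the symplectic case]
Let $\lambda$ be the supremum of those $t\le\lmax$ for which there is an admissible map over $[\lmin,t)$. We have $\lambda>\lmin$, since $\bPsi$ is admissible near the minimum. Take $h$ and $I$ from Proposition~\ref{prop:cross}. Choose a regular value $s<\lambda$ in the interior of $I$, and an admissible map over $[\lmin,t)$ for some $t>s$. Lemma~\ref{lem:glue} gives an admissible map over $[\lmin,s]\cup I$. By the definition of $\lambda$, this forces $\lambda=\lmax$, and the map is then defined on all of $Q^1$.
\end{proof}

\end{document}
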